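\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\gzero}{\g_{\ol{0}}}
\newcommand{\gone}{\g_{\ol{1}}}
\newcommand{\Chi}{\mathcal{X}}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\subgrp}[1]{\langle #1 \rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\opH}{H}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Max}{Max}
\newcommand{\Hbul}{\opH^\bullet}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

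\title{A short proof of the rank variety theorem for Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Drupieski and Kujawa that, over an algebraically closed field of odd characteristic, the support variety of a finite-dimensional supermodule for a finite-dimensional Lie superalgebra equals its rank variety. The proof is an application of the Cayley--Hamilton theorem inside the Koszul complex. The same argument determines the cohomological spectrum, and it also determines the support varieties for finite supergroup schemes in characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

A support variety is defined by cohomology, but it is usually computed by restricting a module to small subalgebras and testing for freeness. Such rank variety descriptions go back to Carlson \cite{Car} and Avrunin and Scott \cite{AS} for elementary abelian groups. They were obtained by Friedlander and Parshall \cite{FP} and Jantzen \cite{Jan} for restricted Lie algebras, and by Aramova, Avramov, and Herzog \cite{AAH} for exterior algebras. In each case the harder inclusion requires one to pass from freeness over a single subalgebra to the vanishing of a cohomology class.

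Drupieski and Kujawa stated the corresponding theorem for Lie superalgebras in odd characteristic in \cite[Theorem 4.3.1]{DK16}. Their rank variety has the same definition as the associated variety of Duflo and Serganova \cite{DS}. The argument in \cite{DK16} reduces to $\gl(m|m)$, moves a given odd matrix to a standard one by a conjugation that does not preserve parity, and then makes explicit cochain calculations modeled on \cite{Jan}. In the published version \cite{DK19} the equality appears as a conjecture. Drupieski and Kujawa proved it in \cite{DK21}, and later treated characteristic $2$ in \cite{DK22}. The proof in \cite{DK21} is the only complete one we know of in odd characteristic. It reduces to the general linear Lie superalgebra, uses the spectral sequence of the Clifford filtration to pass to a $p$-nilpotent restricted Lie superalgebra, and then applies their theory of support varieties for infinitesimal unipotent supergroup schemes.

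\subsection{Main results}

Let $\g$ be a finite-dimensional Lie superalgebra over an algebraically closed field $k$ of characteristic $p \geq 3$, and let $M \neq 0$ be a finite-dimensional $\g$-supermodule. The support variety of $M$ is homeomorphic to a closed subset $\Chi_\g(M)$ of $\gone$ (Proposition \ref{prop:homeo}). In Theorem \ref{thm:main} we prove that
\[
\Chi_\g(M) = \set{x \in \gone : [x,x] = 0 \text{ and $M$ is not free over $\subgrp{x}$}} \cup \set{0}.
\]
The case $M = k$ identifies the spectrum of $\Hbul(\g,k)$ with $\set{x \in \gone : [x,x] = 0}$. Thus we recover both Theorem 4.2.4 and Theorem 4.3.1 of \cite{DK16}.

The idea is as follows. If $M$ is free over $\subgrp{x}$, then $xh+hx = 1$ for some odd endomorphism $h$ of $M$. Regard $h$ as a $0$-cochain with values in $\End_k(M)$. Modulo a nilpotent ideal, its coboundary is a matrix of polynomials on $\gone$, and this matrix is invertible at $x$. The Cayley--Hamilton theorem then shows that a power of its determinant is a coboundary, so $x$ lies outside the support. The argument applies directly to every $\g$ and $M$. It needs no reduction to $\gl(m|n)$, no spectral sequence, no finite generation theorem, and no previously known case of the result.

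The Cayley--Hamilton step is the familiar determinant trick of commutative algebra. The idea of excluding a point from the support by showing that a power of a determinant is a coboundary is used in \cite[\S4.3]{DK16}, following \cite[\S3]{Jan}, for one particular determinant. What we add is that the determinant should be built from the homotopy $h$, which removes both the calculations and the need for a standard form; see Remark \ref{rem:equations}.

In Section \ref{sec:char0} the same argument gives the description in \cite[\S3.2]{DK16} of support varieties for finite supergroup schemes in characteristic zero. The results of \cite[\S5]{DK16} on restricted Lie superalgebras concern a different cohomology ring, and we do not treat them.

\subsection{Conventions}

The field $k$ is algebraically closed of characteristic $p \neq 2$. If $p = 3$, the identity $[x,[x,x]] = 0$ for odd $x$ is part of the definition of a Lie superalgebra. We write $\ol{a}$ for the parity and $\deg a$ for the cohomological degree of a homogeneous element $a$. An element of $\g$ and its action on a supermodule are denoted by the same letter. The supermodule $M$ is always finite-dimensional and nonzero. (The zero module has empty support, to which one may adjoin the origin by convention.) If $0 \neq x \in \gone$ and $[x,x] = 0$, then \emph{free over $\subgrp{x}$} means free over the subalgebra $k[x]/(x^2)$ of $U(\g)$.

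\section{Preliminaries} \label{sec:prelim}

In this section $\g$ is a finite-dimensional Lie superalgebra over $k$.

\subsection{The Koszul complex}

We recall the standard complex for Lie superalgebra cohomology; see \cite[\S\S3.1--3.2]{Dru}. Let $S = S(\gone^*)$ be the ring of polynomial functions on $\gone$. Let $C = \Lambda(\gzero^*) \otimes S$ be the superalgebra freely generated by $\g^*$, placed in degree $1$, subject to the commutation rule
\begin{equation} \label{eq:sign}
cd = (-1)^{\deg c \, \deg d + \ol{c}\, \ol{d}} \, dc.
\end{equation}
The Koszul differential $\partial$ on $C$ preserves parity, is dual to the bracket on $\g^*$, and satisfies the Leibniz rule $\partial(cd) = \partial(c)d + (-1)^{\deg c} c\, \partial(d)$. Fix a homogeneous basis $\set{e_i}$ of $\g$ with dual basis $\set{e_i^*}$. For a $\g$-supermodule $N$, the groups $\Hbul(\g,N)$ are the cohomology of $N \otimes C$ with differential
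\begin{equation} \label{eq:diff}
\partial(v \otimes c) = \sum_i (-1)^{\ol{e_i}\, \ol{v}} \, e_i.v \otimes e_i^* c + v \otimes \partial c.
\end{equation}
The cup product action of $\Hbul(\g,k)$ is induced by multiplication by cocycles of $C$.

Let $\fn$ be the ideal of $C$ generated by $\gzero^*$. Then $C = S \oplus \fn$, and $\fn^j = 0$ for $j > \dim \gzero$. For $c \in C$ and $x \in \gone$, let $c(x)$ be the value at $x$ of the image of $c$ in $C/\fn = S$. The map $c \mapsto c(x)$ is an algebra homomorphism. Since $\partial$ is dual to the bracket,
\begin{equation} \label{eq:generators}
(\partial \xi)(x) = 0 \quad \text{for } \xi \in \gone^*, \qquad
(\partial \eta)(x) = \pm \tfrac{1}{2} \eta([x,x]) \quad \text{for } \eta \in \gzero^*.
\end{equation}
The sign will play no role.

Now let $E = \End_k(M)$, with $\g$ acting by supercommutators, and let $A = E \otimes C$. The cohomology of $A$ is $\Hbul(\g,E) \cong \Ext_\g^\bullet(M,M)$. Make $A$ an algebra by setting $(a \otimes c)(b \otimes d) = (-1)^{\ol{c}\,\ol{b}}\, ab \otimes cd$, and identify $E$ and $C$ with subalgebras of $A$. In terms of $\theta = \sum_i e_i \otimes e_i^* \in A$, formula \eqref{eq:diff} reads
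\[
\partial a = \theta a - (-1)^{\deg a} a \theta + (1 \otimes \partial)(a).
\]
So $\partial$ satisfies the Leibniz rule on $A$, and \emph{the coboundaries form an ideal in the ring of cocycles}. In particular, the class of a cocycle $c \in C$ annihilates $\Ext_\g^\bullet(M,M)$ if and only if $c$ is a coboundary in $A$.

For $x \in \gone$, define the linear map $A \to E$, $a \mapsto a(x)$, by $(b \otimes c)(x) = c(x)\, b$. Then \eqref{eq:diff} gives
\begin{equation} \label{eq:eval}
\big(\partial(b \otimes c)\big)(x) = (-1)^{\ol{b}} \, c(x) \, [x,b] + (\partial c)(x) \, b.
\end{equation}

\subsection{Support varieties}

Suppose that $p \geq 3$. If $f \in S$ is homogeneous, then \eqref{eq:sign} and the Leibniz rule give $\partial(f^p) = p\, \partial(f) f^{p-1} = 0$. Hence $f \mapsto [f^p]$ is a ring homomorphism $\varphi: S \to \Hbul(\g,k)$. It becomes $k$-linear after a Frobenius twist of $S$, which we suppress. The following definitions are those of \cite{DK16}.

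\begin{definition}
Let $I_\g(M) \subseteq \Hbul(\g,k)$ be the annihilator of $\Ext_\g^\bullet(M,M)$. The \emph{support variety} $\abs{U(\g)}_M$ is the maximal ideal spectrum of the quotient of $\Hbul(\g,k)/I_\g(M)$ by its nilradical. Let $\Chi_\g(M) \subseteq \gone$ be the zero set of the ideal
\[
J_\g(M) = \varphi^{-1}(I_\g(M)) = \set{f \in S : f^p \text{ is a coboundary in } A}.
\]
\end{definition}

The quotient by the nilradical is an ordinary commutative ring. Indeed, by \eqref{eq:sign} a homogeneous class $c$ with $\ol{c} \not\equiv \deg c \pmod 2$ squares to zero, and the remaining homogeneous classes commute with everything of the same kind.

\section{Finite-dimensional Lie superalgebras} \label{sec:main}

In this section $p \geq 3$. Fix a power $q = p^e$ with $e \geq 1$ and $q > \dim \gzero$, so that $\fn^q = 0$.

\subsection{The cohomological spectrum}

The following is a case of \cite[Corollary 4.2.3]{DK16}. We include the proof, which follows the same lines, for completeness.

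\begin{proposition} \label{prop:homeo}
The map $\varphi$ induces a homeomorphism $\abs{U(\g)}_M \to \Chi_\g(M)$.
\end{proposition}

\begin{proof}
Let $B$ be the quotient of $\Hbul(\g,k)/I_\g(M)$ by its nilradical, and let $B' \cong S/\sqrt{J_\g(M)}$ be the image of $\varphi$ in $B$. The ring $B$ is spanned by classes of homogeneous cocycles $c$ with $\ol{c} \equiv \deg c \pmod 2$. Such a cocycle commutes with $S$ by \eqref{eq:sign}. Choosing $f \in S$ with $c - f \in \fn$, we get $c^q - f^q = (c-f)^q = 0$. Thus $b^q \in B'$ for every $b \in B$. It follows that contraction of maximal ideals is a homeomorphism $\Max B \to \Max B'$, with inverse $\mathfrak{m} \mapsto \set{b \in B : b^q \in \mathfrak{m}}$.
\end{proof}

\subsection{Rank varieties}

Both conditions that define the rank variety will come from the next lemma.

\begin{lemma} \label{lem:det}
Let $u \in A$ be a homogeneous coboundary with $\ol{u} \equiv \deg u \pmod 2$, and let $f \in S$ be the polynomial $f(x) = \det u(x)$. Then $f^q$ is a coboundary in $A$. In particular, the operator $u(x)$ is singular for every $x \in \Chi_\g(M)$.
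\end{lemma}

\begin{proof}
For $\xi \in \gone^*$ we have $\xi u = (-1)^{\deg u + \ol{u}} u \xi = u \xi$. So $S$ and $u$ generate a commutative subring of $A$.

Let $u'$ be the image of $u$ in $A/(E \otimes \fn) = E \otimes S$. In $S$ the degree and the parity agree modulo $2$, so $u'$ lies in $E_{\ol{0}} \otimes S$. No signs occur in the multiplication of $E_{\ol{0}} \otimes S$, so it is an ordinary ring of matrices over $S$. Write
\[
\det(u' - t) = f + s_1 t + \cdots + s_m t^m, \qquad s_i \in S.
\]
By the Cayley--Hamilton theorem, $w = f + s_1 u + \cdots + s_m u^m$ lies in $E \otimes \fn$. Therefore
\[
0 = w^q = f^q + s_1^q u^q + \cdots + s_m^q u^{mq}.
\]
Each $s_i^q$ is a cocycle and $u$ is a coboundary, so each term $s_i^q u^{iq}$ is a coboundary. Hence so is $f^q$. This says that $f^{q/p} \in J_\g(M)$, so $f$ vanishes on $\Chi_\g(M)$.
\end{proof}

\begin{theorem} \label{thm:main}
Let $\g$ be a finite-dimensional Lie superalgebra over $k$, and let $M$ be a nonzero finite-dimensional $\g$-supermodule. Then $\Chi_\g(k) = \set{x \in \gone : [x,x] = 0}$, and
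\[
\Chi_\g(M) = \set{x \in \gone : [x,x] = 0 \text{ and $M$ is not free over $\subgrp{x}$}} \cup \set{0}.
\]
\end{theorem}

\begin{proof}
The first formula is the case $M = k$ of the second. For $x \in \gone$ with $[x,x] = 0$, consider the condition
\begin{equation} \label{eq:homotopy}
xh + hx = 1 \quad \text{for some } h \in E_{\ol{1}}.
\end{equation}
It fails for $x = 0$. For $x \neq 0$ it holds if and only if $M$ is free over $\subgrp{x}$. Indeed, given a homogeneous free basis $\set{m_j}$, set $h(m_j) = 0$ and $h(xm_j) = m_j$. Conversely, \eqref{eq:homotopy} gives $\ker x = \im x$, and then a homogeneous basis of a graded complement to $\ker x$ is a free basis. So we must show that $x \in \Chi_\g(M)$ if and only if $[x,x] = 0$ and \eqref{eq:homotopy} fails.

First let $x \in \Chi_\g(M)$. For $\eta \in \gzero^*$, the coboundary $\partial \eta$ is even of degree $2$. By Lemma \ref{lem:det} and \eqref{eq:generators}, the scalar operator $\pm\frac{1}{2}\eta([x,x])$ on $M$ is singular, hence zero. As $\eta$ is arbitrary, $[x,x] = 0$. For $h \in E_{\ol{1}}$, the coboundary $\partial h$ is odd of degree $1$. By Lemma \ref{lem:det} and \eqref{eq:eval}, the operator $(\partial h)(x) = -(xh+hx)$ is singular. So \eqref{eq:homotopy} fails.

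Now suppose that $[x,x] = 0$ and $x \notin \Chi_\g(M)$. Choose $f \in S$ and $a \in A$ with $f(x) = 1$ and $f^p = \partial a$. By \eqref{eq:generators} and the Leibniz rule, $(\partial c)(x) = 0$ for all $c \in C$. Then \eqref{eq:eval} shows that $1 = (\partial a)(x) = [x,b]$ for some $b \in E$. Comparing even components, we see that the odd component of $b$ satisfies \eqref{eq:homotopy}.
\end{proof}

\begin{remark} \label{rem:equations}
The proof shows that $\Chi_\g(M)$ is the common zero set of the polynomials
\[
x \mapsto \eta([x,x]) \quad (\eta \in \gzero^*), \qquad x \mapsto \det(xh+hx) \quad (h \in E_{\ol{1}}).
\]
The $q$-th powers of the determinants annihilate $\Ext_\g^\bullet(M,M)$, with $q$ depending only on $p$ and $\dim \gzero$. For example, let $\g = \gl(m|m)$ and $M = k^{m|m}$, and take
\[
h = \begin{pmatrix} 0 & 0 \\ 1 & 0 \end{pmatrix}, \qquad x = \begin{pmatrix} 0 & X \\ Y & 0 \end{pmatrix}.
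\]
Then $\det(xh+hx) = (\det X)^2$, and $\det X$ is the polynomial $f_1$ used in \cite[\S4.3]{DK16}. That polynomial can vanish at points over which $M$ is free. Other choices of $h$ account for those points.
\end{remark}

\section{Finite supergroup schemes in characteristic zero} \label{sec:char0}

In this section $k$ has characteristic zero.

\subsection{Support varieties}

By Kostant's theorem \cite[Theorem 3.3]{Kos}, a finite-dimensional cocommutative Hopf superalgebra over $k$ is a smash product $\Lambda(V) \# kG$, where $G$ is a finite group and $V$ is a finite-dimensional purely odd $kG$-module. Write $V \rtimes G$ for the corresponding finite supergroup scheme, and $\abs{V \rtimes G}_M$ for the subvariety of $\Max \Hbul(V \rtimes G,k)$ defined by the annihilator of $\Ext_{V \rtimes G}^\bullet(M,M)$. The next result is \cite[Theorems 3.2.2 and 3.2.3]{DK16}, where it is deduced from the case $G = 1$ proved in \cite{AAH}. Here that case comes from Section \ref{sec:main}.

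\begin{theorem}
One has $\Max \Hbul(V \rtimes G,k) \cong V/G$. For a nonzero finite-dimensional $V \rtimes G$-supermodule $M$, the variety $\abs{V \rtimes G}_M$ is the image in $V/G$ of
\[
X = \set{v \in V : M \text{ is not free over } \subgrp{v}} \cup \set{0}.
\]
\end{theorem}

\begin{proof}
Take $\g = V$, so that $U(\g) = \Lambda(V)$. Then $\fn = 0$, and $C = S$ has zero differential. In the proof of Lemma \ref{lem:det} we now have $w = 0$, and the $s_i$ are themselves cocycles, so the lemma holds with $q = 1$. The proof of Theorem \ref{thm:main}, with $f$ in place of $f^p$, then shows that $X$ is the zero set of the annihilator $J \subseteq S$ of $\Ext_{\Lambda(V)}^\bullet(M,M)$.

Since taking $G$-invariants is exact, restriction identifies $\Hbul(V \rtimes G,k)$ with $S^G$, whose maximal ideal spectrum is $V/G$. It likewise identifies $\Ext_{V \rtimes G}^\bullet(M,M)$ with $\Ext_{\Lambda(V)}^\bullet(M,M)^G$. A class annihilates either $\Ext$-algebra exactly when it annihilates the identity of $M$, so the ideal defining $\abs{V \rtimes G}_M$ is $J \cap S^G$. As $S$ is integral over $S^G$, the zero set of $J \cap S^G$ is the image of $X$.
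\end{proof}

\end{document}
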